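\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}
\title{Supersymmetric extensions of a biquaternionic spacetime and the completion of Rothstein's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rothstein's theorem attaches exactly one smooth symplectic supermanifold to a symplectic manifold with an orthogonal bundle $E$. Cirilo-Lombardo argued that this description is incomplete when spacetime carries a biquaternionic $G$-structure. We determine what replaces it for every compact hyperk\"ahler manifold and every hyperholomorphic Euclidean bundle $E$, of any rank $N$. A supersymmetric extension preserving one complex symplectic structure exists if and only if a single class $o(E)$, quadratic in the curvature, vanishes. Such extensions are classified by an explicit quadratic cone modulo a unipotent group, and none is split unless $E$ is flat. Extensions preserving the whole biquaternionic structure are the zeros of a polynomial map between explicit finite-dimensional spaces. For $N\leq6$ they too exist exactly when $o(E)=0$. This bound is sharp: for each $N\geq7$ we construct a bundle on the four-torus that has an extension for every complex structure of the twistor sphere but no biquaternionic extension.
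\end{abstract}
\maketitle
\tableofcontents

\section{Fermionic directions and Rothstein's data}

By the Darboux--Kostant theorem [3], an even symplectic supermanifold has no local invariants. Rothstein [2] gave the global statement in the smooth category. A symplectic manifold and a vector bundle $E$ with a metric and a compatible connection define a symplectic supermanifold. All of them arise in this way, and the connection does not affect the isomorphism class. The supersymmetric extension thus always exists, is unique, and is split, meaning that its functions are the sections of $\Lambda E$.

In [1] Cirilo-Lombardo argued that the $G$-structure of a unified field theory is biquaternionic rather than complex, and that Rothstein's theorem is incomplete for its supersymmetric extensions. That argument compares local expressions for the supersymplectic form over $\mathbb R$, $\mathbb C$ and $\mathbb H$. It gives no existence criterion and no classification. Since Rothstein's theorem has no exceptions for a single smooth form, the question concerns extensions that keep the complex or the biquaternionic structure. We ask when they exist and how many there are.

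The local theory is known. In four dimensions biquaternionic extensions describe gauged self-dual supergravity (Siegel [4]). Their twistor description is due to Merkulov [5] and Wolf [6], and Mason and Wolf [7] wrote the field equations as a Maurer--Cartan equation for a Poisson bracket. For complex supermanifolds without a symplectic form, the global splitting problem is treated by Donagi and Witten [8] and by Corr\^ea and Noja [9]. There the split model always exists. To our knowledge, existence and classification over a prescribed compact body have not been obtained in the complex symplectic or the biquaternionic case. We prove the following.

i) Complex symplectic extensions have exactly one obstruction $o(E)$, in every dimension and rank, and are classified in closed form (Theorem \ref{thm:C}). Existence, uniqueness and splitness can each fail.

ii) Biquaternionic extensions have a finite-dimensional classification, which is explicit for rank $N\leq7$, and for $N\leq8$ on simply connected manifolds (Theorem \ref{thm:H}).

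iii) The two existence problems are equivalent for $N\leq6$ and inequivalent for every $N\geq7$ (Theorems \ref{thm:H} and \ref{thm:seven}).

Our main tool is Verbitsky's Hodge theory of hyperholomorphic bundles [10]. We combine it with the formality method of [11,12], which was applied to deformations of such bundles in [13], and with an identity of Tian--Todorov type (compare [14]).

Sections II and III fix the geometry and recall the Hodge theory. Section IV reduces the extension problem to one equation, and Section V solves it in the complex case. Section VI treats the biquaternionic case, and Section VII separates the two. Section VIII collects the conclusions. The global twistor correspondence is proved in the Appendix.

\section{The biquaternionic structure of spacetime and of its extensions}

Let $H=\mathbb C^2$, with basis $u_0,u_1$ and skew form $\langle u_0,u_1\rangle=1$. The biquaternions are $\mathbb H\otimes\mathbb C\cong\mathrm{End}\,H$, and the unit biquaternions of [1, Sec.~IV] form $SL(2,\mathbb C)$. We read a $G$-structure with this group as a factorization
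\begin{equation}
T_{\mathbb C}M=S\otimes H, \tag{1}
\end{equation}
where the bundle $S$ has a symplectic form $\epsilon$. We allow $S$ any rank $2n$, and we take the torsion-free Euclidean real form. Thus $M$ is a hyperk\"ahler manifold of dimension $4n$, assumed compact and connected.

For $u\neq0$, the subbundle $S\otimes u$ is the $(0,1)$ tangent bundle of a K\"ahler complex structure, with holomorphic symplectic form $\Omega_u=\epsilon\otimes\langle u,\cdot\rangle^2$. Conjugation acts on $H$ antilinearly by $u_0\mapsto u_1\mapsto-u_0$. We write $X$ for $M$ with the structure $u_0$.

Let $s_A$ be a frame of $S$, and let $\epsilon^{AB}$ be the Poisson tensor inverse to $\epsilon$. Let $e^A,f^A$ be the coframe dual to $s_A\otimes u_0$, $s_A\otimes u_1$. The covariant derivative along $s_A\otimes u$ is $\nabla_{Au}$, and a subscript $u_i$ is shortened to $i$. A connection is \emph{hyperholomorphic} if its curvature has type $(1,1)$ for every $u$, that is,
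\begin{equation}
F=F_{AB}\,f^A\wedge e^B,\qquad F_{AB}=F_{BA}. \tag{2}
\end{equation}
For $n=1$ this is anti-self-duality. The connection of $S$ is hyperholomorphic. From (2) and the Bianchi identity,
\begin{equation}
\nabla_{Au}\nabla_{Bu}=\nabla_{Bu}\nabla_{Au},\qquad \nabla_{Cu}F_{AB}\ \text{is symmetric in }A,B,C. \tag{3}
\end{equation}

Throughout, $(E,b,\nabla)$ is the complexification of a Euclidean bundle of rank $N$ with a metric hyperholomorphic connection, and $b$ is its bilinear metric. The ideal generated by the odd functions of a supermanifold is $\mathcal J$.

A \emph{complex extension} of $X$ is a complex supermanifold $(X,\mathcal O)$ with an even nondegenerate Poisson bracket and identifications $\mathcal O/\mathcal J=\mathcal O_X$, $\mathcal J/\mathcal J^2=E$. The bracket must reduce to that of $\Omega_0$ on even functions and to $b$ on odd ones.

A \emph{biquaternionic extension} is a smooth supermanifold $\mathcal M$ of dimension $4n|2N$, with complex-valued superfunctions and body $M$. It carries a factorization $T\mathcal M=\mathbf S\otimes H$ and an even symplectic form $\boldsymbol\epsilon$ on $\mathbf S$ such that
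\begin{equation}
d\boldsymbol\Omega_u=0\quad\text{for all }u,\qquad \boldsymbol\Omega_u=\boldsymbol\epsilon\otimes\langle u,\cdot\rangle^2. \tag{4}
\end{equation}
Along $M$, the even and odd parts of $(\mathbf S,\boldsymbol\epsilon)$ are identified with $(S,\epsilon)$ and $(E,b)$.

By (4) the kernel $\mathbf S\otimes u$ of $\boldsymbol\Omega_u$ is involutive. The Lie derivative therefore defines
\begin{equation}
\nabla_{s\otimes u}t=\langle u,\mathcal L_{s\otimes u}(t\otimes v)\rangle,\qquad\langle u,v\rangle=1, \tag{5}
\end{equation}
independently of $v$. This expression is holomorphic and homogeneous of degree one in $u\neq0$. Hence it is linear in $u$ and is a connection on $\mathbf S$. We require it to induce the given connection on $E$. For both kinds of extension, isomorphisms must respect the identifications along the body.

\begin{remark}
The connection (5) preserves $\boldsymbol\epsilon$ and is flat along each $\mathbf S\otimes u$. So the odd bundle of any solution of (4) is orthogonal and hyperholomorphic. Our only additional hypothesis on it is that it has a parallel Euclidean real form.
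\end{remark}

\section{Interlude: Hodge theory with two differentials}

Let $W$ be a hyperholomorphic bundle with a parallel Hermitian metric. Let $\mathcal A^q(W)$ be the smooth sections of $\Lambda^qS^*\otimes W$, and let $\tau^A$ be dual to $s_A$. Then $d_u=\tau^A\wedge\nabla_{Au}$ is the Dolbeault operator of the structure $u$.

Verbitsky [10, Propositions 4.1 and 4.3, Theorem 4.1] proved that $d_0$ anticommutes with $d_1$ and with $d_1^*$, and that $d_0$ and $d_1$ have the same Laplacian $\Delta$. (He uses the conjugate complex and bundles with a real structure, so one applies his result to $W\oplus\overline W$.) Let $\mathcal H=\ker\Delta$, and let $P$ be the orthogonal projection onto it. On $\mathcal H^\perp$ the operators $d_i$ and $\Delta^{-1}d_i^*$ are two pairs of fermionic creation and annihilation operators. If $\mathcal V$ is their space of vacua, then
\begin{equation}
\mathcal A(W)=\mathcal H\oplus\mathcal V\oplus d_0\mathcal V\oplus d_1\mathcal V\oplus d_0d_1\mathcal V, \tag{6}
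\end{equation}
and $d_0d_1$ is injective on $\mathcal V$. Every $d_u$ vanishes on $\mathcal H$, and $\mathcal H^q(W)\cong H^q(X,W)$. The space $\mathcal H^0(W)$ consists of the parallel sections.

\section{Poisson structure and the equation of an extension}

We treat two cases together. The first is $Y=X$. The second is the twistor space $Y=Z=M\times\mathbb P^1$, which fibres holomorphically over $\mathbb P^1=\mathbb P(H)$ and has the fibrewise form $\Omega_u$ with values in $\mathcal O(2)$ [15]. A complex extension of $Z$ is defined as for $X$, except that it fibres over $\mathbb P^1$, has $\mathcal J/\mathcal J^2=E(-1)$, and has a fibrewise bracket with values in $\mathcal O(-2)$. For $Y=X$ all twists are to be ignored.

Extend $b$ by the graded Leibniz rule to an algebraic Poisson bracket $[\ ,\ ]$ on $\Lambda E$. The map $a\mapsto[a,\cdot]$ identifies $\Lambda^2E$ with $\mathfrak{so}(E)$, so $F$ takes values in $\Lambda^2E$. Let $\Pi^{ij}$ be the fibrewise Poisson tensor of $Y$, and let $\iota_i$ be contraction with $\partial/\partial z^i$. On $(0,q)$-forms with values in $\Lambda(E(-1))$ put $\partial_i=\iota_id^\nabla$ and $F_i=\iota_iF$, using local trivializations of $\mathcal O(1)$ from the base. Define
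\begin{align}
\{\alpha,\beta\}&=\{\alpha,\beta\}_\Omega+[\alpha,\beta],& \{\alpha,\beta\}_\Omega&=\Pi^{ij}\partial_i\alpha\wedge\partial_j\beta, \tag{7}\\
D&=\bar\partial+D_F,& D_F\beta&=\Pi^{ij}F_i\wedge\partial_j\beta, \tag{8}\\
c&=\tfrac12\Pi^{ij}F_i\wedge F_j.&& \tag{9}
\end{align}

To check their properties, take an orthonormal frame $\theta^r$ of $E$ annihilated by $\nabla^{1,0}$. It exists locally because $F$ has type $(1,1)$. In this frame $\partial_i$ is the partial derivative, so (7) is the flat graded Poisson bracket. The connection form $\Gamma$ has type $(0,1)$. If $\bar\partial_\theta$ differentiates coefficients in this frame, then $F_i=\partial_i\Gamma$ and $\bar\partial_\theta\Gamma+\frac12[\Gamma,\Gamma]=0$. Hence
\[
D=\bar\partial_\theta+\{\Gamma,\cdot\},\qquad c=\bar\partial_\theta\Gamma+\tfrac12\{\Gamma,\Gamma\}.
\]
It follows that $D$ is a derivation of the product and of the bracket, that $D^2=\{c,\cdot\}$, and that $Dc=0$.

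Put
\[
L^q=\bigoplus_{k\geq2}\Omega^{0,q}\bigl(Y,(\Lambda^{2k}E)(2-2k)\bigr),
\]
and call $k$ the \emph{level}. The operator $\bar\partial$ preserves the level and $D_F$ raises it by one. The bracket of levels $k$ and $l$ has level at least $k+l-1$, so $L$ is nilpotent. For $h\in L^1$ let
\begin{equation}
D_h=D+\{h,\cdot\},\qquad R(h)=c+Dh+\tfrac12\{h,h\}. \tag{10}
\end{equation}
Then $D_h^2=\{R(h),\cdot\}$ and $D_hR(h)=0$. In particular, \emph{the lowest term of $R(h)$ is $\bar\partial$-closed}.

An element $\lambda\in L^0$ gives a gauge transformation, which conjugates $D_h$ by $e^{\{\lambda,\cdot\}}$. At the lowest level of $\lambda$ it changes $h$ by $-\bar\partial\lambda$, and it sends $R$ to $e^{\{\lambda,\cdot\}}R$. On a region of flat twistor space, $R(h)=0$ is the equation of [7] for $\Gamma+h$.

\begin{proposition}\label{prop:MC}
Isomorphism classes of complex extensions of $Y$ correspond bijectively to gauge classes of solutions of $R(h)=0$.
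\end{proposition}

\begin{proof}
\emph{Step 1.} For a solution $h$, let $\mathcal O_h$ be the sheaf of smooth sections of $\Lambda(E(-1))$ killed by $D_h$. We have $D_h^2=0$, and $D_h-\bar\partial$ raises the exterior degree. By the Dolbeault lemma and induction on that degree, every holomorphic germ is the lowest term of a germ of $\mathcal O_h$. Lift holomorphic coordinates and a holomorphic frame in this way. Taylor expansion in the lifts identifies $\mathcal O_h$ locally with $\mathcal O_Y\otimes\Lambda\mathbb C^N$. Since $\mathcal O_h$ is closed under (7), it is a complex extension.

\emph{Step 2.} Any two extensions are locally isomorphic. Indeed, by the Darboux--Kostant theorem, in its holomorphic form with parameters, each is locally the flat model built on some holomorphic orthonormal frame of $E$. Two such frames differ locally by a constant orthogonal matrix times $\exp a$, where $a$ is a holomorphic section of $\Lambda^2E$. The constant matrix acts on the model. The time-one flow of $\{a,\cdot\}$ is the identity on the body and induces $\exp a$ on $E$.

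\emph{Step 3.} An automorphism of $\mathcal O_h$ is the identity modulo $\mathcal J^2$, so it is unipotent. Its logarithm is an even Poisson derivation, locally equal to $\{\lambda,\cdot\}$. This derivation vanishes on $\mathcal O_h/\mathcal J^2$ exactly when $\lambda\in\mathcal J^4$, after subtracting a function on the base. Such a $\lambda$ is unique. The automorphisms of $\mathcal O_h$ are therefore given by the $\lambda\in L^0$ with $D_h\lambda=0$, which are the gauge transformations fixing $h$.

\emph{Step 4.} Applied level by level, the Dolbeault lemma shows that local solutions exist and that any two are locally gauge equivalent. With Step 3, every isomorphism $\mathcal O_h\to\mathcal O_{h'}$ comes from a unique gauge transformation, locally and hence globally. This proves injectivity.

By Step 2, any extension is glued from sheaves $\mathcal O_{h_\alpha}$ by a cocycle $g_{\alpha\beta}$ of gauge transformations. The sheaf $\exp L^0$ has a finite central series with fine quotients, so $g_{\alpha\beta}=g_\alpha^{-1}g_\beta$. The solutions $g_\alpha\cdot h_\alpha$ agree on overlaps, which proves surjectivity.
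\end{proof}

\section{Rothstein's theorem for one complex structure}

On $X$ the $(0,q)$-forms are $\mathcal A^q$ and $\bar\partial=d_0$. With $F_A=F_{AB}\tau^B$, equations (7)--(9) read
\begin{equation}
\begin{gathered}
\{\alpha,\beta\}_\Omega=\epsilon^{AB}\nabla_{A1}\alpha\wedge\nabla_{B1}\beta,\qquad
D_F\beta=\epsilon^{AB}F_A\wedge\nabla_{B1}\beta,\\
c=\tfrac12\epsilon^{AB}F_A\wedge F_B.
\end{gathered} \tag{11}
\end{equation}
By (3), $d_uF_A=0$ and so $d_uc=0$ for every $u$. Define
\begin{equation}
o(E)=Pc\in\mathcal H^2(\Lambda^4E)\cong H^2(X,\Lambda^4E). \tag{12}
\end{equation}
Up to a factor, this is the square of the Atiyah class of $E$ contracted with the Poisson tensor. Its vanishing does not depend on the complex structure chosen.

Solving $R(h)=0$ level by level could meet an obstruction in every $H^2(X,\Lambda^{2k}E)$. In fact only the first one matters. Let
\[
\mathfrak n^q=\bigoplus_{k\geq2}H^q(X,\Lambda^{2k}E),
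\]
with the bracket induced by the cup product and $[\ ,\ ]$.

\begin{theorem}\label{thm:C}
For every $n$ and $N$:

i) $X$ has a complex extension if and only if $o(E)=0$.

ii) In that case the isomorphism classes of complex extensions are in bijection with
\begin{equation}
\{x\in\mathfrak n^1:[x,x]=0\}\big/\exp\mathfrak n^0, \tag{13}
\end{equation}
where the group acts by the adjoint action.

iii) If $F\neq0$, no complex extension admits a holomorphic projection to $X$. In particular none is split.
\end{theorem}

\begin{proof}
The level-two part of $R(h)=0$ says that $c$ is $d_0$-exact, so $o(E)=0$ is necessary.

Let $\mathcal K$ and $\mathcal B$ be the kernel and the image of $d_1$ in $L$. By (6), $\mathcal K=\mathcal H\oplus\mathcal B$ and $(\mathcal B,d_0)$ is acyclic. Let $\iota_A$ be contraction with $s_A$. On tensors $\nabla_{A1}=d_1\iota_A+\iota_Ad_1$, and $d_1$ commutes with $\nabla_{B1}$ by (3). For $\alpha,\beta\in\mathcal K$ it follows that
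\begin{equation}
\begin{gathered}
\{\alpha,\beta\}_\Omega=d_1\bigl(\epsilon^{AB}\iota_A\alpha\wedge\nabla_{B1}\beta\bigr),\\
D_F\beta=-d_1\bigl(\epsilon^{AB}F_A\wedge\iota_B\beta\bigr).
\end{gathered} \tag{14}
\end{equation}
Also $d_1$ is a derivation of $[\ ,\ ]$, because $b$ is parallel. Thus $\mathcal K$ is a subalgebra of $L$, $\mathcal B$ is an ideal of $\mathcal K$, and $D\mathcal K\subset\mathcal B$. By (14), the bracket of $\mathcal K/\mathcal B\cong\mathcal H$ is $P[\ ,\ ]$, so $\mathcal K/\mathcal B\cong\mathfrak n$.

Suppose $o(E)=0$, so that $c\in\mathcal B$. For $h\in\mathcal B^1$ we then have $R(h)\in\mathcal B^2$. Its lowest term is $d_0$-closed, so it equals $d_0\gamma$ for some $\gamma\in\mathcal B^1$ of the same level. Then $R(h-\gamma)$ begins at a higher level. Starting from $h=0$, we reach a solution $h\in\mathcal B^1$ in finitely many steps. Proposition \ref{prop:MC} gives i).

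Fix this $h$. The equation $R(h+x)=0$ is the Maurer--Cartan equation of the differential graded Lie algebra $(L,D_h)$. Since $D_h\mathcal K\subset\mathcal B$, there are morphisms
\[
(L,D_h)\longleftarrow(\mathcal K,D_h)\longrightarrow(\mathfrak n,0).
\]
Let $\mathcal F_i$ be the part of level greater than $i$, for $i\geq1$. These filtrations are finite and satisfy $\{\mathcal F_i,\mathcal F_j\}\subset\mathcal F_{i+j}$. On the graded pieces the differential is $d_0$, so by (6) both morphisms are quasi-isomorphisms on each $\mathcal F_i$. The filtered Goldman--Millson theorem [16, Theorem 1.1] says that such a morphism induces a bijection on gauge classes of Maurer--Cartan elements. For $(\mathfrak n,0)$ these classes are (13), which proves ii).

A projection would give an algebra map $\mathcal O_X\to\mathcal O_h$ of the form $g\mapsto g+\xi^j\partial_jg+\cdots$, where $\xi$ is a smooth section of $T^{1,0}X\otimes\Lambda^2E$. The part of exterior degree two in $D_h(g+\cdots)=0$ gives $\bar\partial\xi^j=-\Pi^{ij}F_i$. So $F_A$, viewed in $\mathcal A^1(S^*\otimes\Lambda^2E)$, is $d_0$-exact. It is also $d_1$-closed, so by (6) it lies in $d_0d_1\mathcal V$. That space has no elements of degree one, and therefore $F=0$.
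\end{proof}

\subsection{The four-dimensional case}

Let $n=1$, and choose the frame with $\epsilon^{12}=1$. Put
\[
F\cdot F'=\epsilon^{AB}\epsilon^{CD}F_{AC}F'_{BD},\qquad\Box=\epsilon^{AB}\nabla_{A0}\nabla_{B1}.
\]
Then $c=\frac12(F\cdot F)\tau^1\tau^2$ and $d_0d_1\phi=(\Box\phi)\tau^1\tau^2$. The form $F\wedge F$ is a nonzero constant multiple of $(F\cdot F)\,\mathrm{vol}$. Since $2d_0d_1=d_0d_1-d_1d_0$, the operator $\Box$ is a nonzero constant multiple of $\nabla^*\nabla$. Consequently $o(E)=0$ if and only if
\begin{equation}
\int_Mb(s,F\wedge F)=0\quad\text{for every parallel section $s$ of }\Lambda^4E. \tag{15}
\end{equation}
These integrals are characteristic numbers of the holonomy bundle.

\begin{remark}
If $E$ is oriented of rank four, the integrand is a multiple of the Pfaffian, and (15) says that the Euler number vanishes. A K3 surface with $E=T_{\mathbb C}M$, whose Euler number is $24$, thus has no complex extension. The four-torus with the trivial bundle of rank four has a family $H^1(X,\mathcal O_X)=\mathbb C^2$ of them. In both cases Rothstein's theorem gives exactly one smooth extension.
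\end{remark}

\section{Rothstein's theorem for the full biquaternionic structure}

We use the following global form of the correspondence in [5--7,15]. It is proved in the Appendix.

\begin{proposition}\label{prop:tw}
Isomorphism classes of biquaternionic extensions correspond bijectively to isomorphism classes of complex extensions of $Z$.
\end{proposition}

Suppose $o(E)=0$. By (6) there is a section $\phi$ of $\Lambda^4E$ with
\begin{equation}
d_0d_1\phi=-c, \tag{16}
\end{equation}
unique up to a parallel section. For $n=1$ it plays the role of the scalar field of [4]. For $v\in H$ define
\begin{equation}
J_v=2\epsilon^{AB}F_A\,\nabla_{Bv}\phi-[\phi,d_v\phi]\in\mathcal A^1(\Lambda^6E),\qquad o'(E)=(PJ_0,PJ_1). \tag{17}
\end{equation}
Adding a parallel section $s$ to $\phi$ changes $J_v$ by $-d_v[s,\phi]$, so $o'(E)$ is independent of the choice of $\phi$. Finally, let
\begin{equation}
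\mathcal P=\bigoplus_{k\geq2}\mathbb C^{2k-3}\otimes\mathcal H^0(\Lambda^{2k}E),\qquad
\mathcal Q=\bigoplus_{k\geq3}\mathbb C^{2k-4}\otimes\mathcal H^1(\Lambda^{2k}E). \tag{18}
\end{equation}

\begin{theorem}\label{thm:H}
If $o(E)\neq0$, there is no biquaternionic extension. If $o(E)=0$, then:

i) The isomorphism classes of biquaternionic extensions are in bijection with the zeros of a polynomial map $\kappa:\mathcal P\to\mathcal Q$, whose component $k=3$ is the constant $o'(E)$.

ii) For $N\leq6$, extensions exist and their classes are in bijection with $\mathcal P$.

iii) For $N=7$, and for $N=8$ with $M$ simply connected, extensions exist if and only if $o'(E)=0$. Their classes are then in bijection with $\mathcal P$.
\end{theorem}

\begin{proof}
\emph{Step 1: the Dolbeault complex of $Z$.} In the chart $u=u_0+\zeta u_1$ put
\[
\chi=\frac{\bar\zeta}{1+|\zeta|^2},\qquad
\rho=\bar\partial\chi=\frac{d\bar\zeta}{(1+|\zeta|^2)^2},\qquad
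v=u_1-\chi u=\frac{u_1-\bar\zeta u_0}{1+|\zeta|^2}.
\]
Then $\langle u,v\rangle=1$, and the vectors $s_A\otimes v$ span the vertical $(1,0)$ directions. The coframe dual to $s_A\otimes v$, $s_A\otimes u$ is
\[
\sigma^A=f^A-\zeta e^A,\qquad\tau^A=e^A+\chi\sigma^A.
\]
We use these $(0,1)$-forms $\tau^A$ to regard elements of $\mathcal A^q$ as forms on $Z$. Under a holomorphic rescaling of $u$, both $v$ and $\tau^A$ have weight $-1$. The form $\rho$ has weight $-2$, since $\bar\partial v=-\rho u$.

At a point where the frame $s_A$ is covariantly constant,
\[
d\tau^A=d\chi\wedge\sigma^A-\chi\,d\zeta\wedge e^A.
\]
This form has no $(0,2)$ part. Its contraction with $s_B\otimes v$ is $-\delta^A_B(d\chi+\chi^2d\zeta)=-\delta^A_B\rho$. Hence
\begin{equation}
\bar\partial=d_u+\bar\partial_{\mathbb P^1},\qquad\partial_B=\nabla_{Bv}-\rho\wedge\iota_B. \tag{19}
\end{equation}
By (2), $F=F_{AB}\sigma^A\wedge\tau^B$. So $D_F=\epsilon^{AB}F_A\wedge\partial_B$, and $c$ is again given by (11).

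The decomposition $\mathcal H\oplus\mathcal H^\perp$ is preserved by $\bar\partial$. On $\mathcal H^\perp$ the operator $d_u$ has the contracting homotopy $|u|^{-2}d_u^*\Delta^{-1}$, which is smooth in $u$. Filtering by the degree in $d\bar\zeta$ shows that this summand is acyclic. So $P$ induces an isomorphism (compare [17])
\[
H^p(Z,W(m))\cong\bigoplus_{i+q=p}H^i(\mathbb P^1,\mathcal O(m+q))\otimes\mathcal H^q(W).
\]
Taking $W=\Lambda^{2k}E$ and $m=2-2k$, we find
\begin{equation}
H^0(L,\bar\partial)=0,\qquad H^1(L,\bar\partial)=\mathcal P,\qquad H^2(L,\bar\partial)=\mathcal H^2(\Lambda^4E)\oplus\mathcal Q. \tag{20}
\end{equation}
The class of $c$ is $o(E)$. By Propositions \ref{prop:MC} and \ref{prop:tw}, it must vanish if an extension exists. Assume from now on that it does.

\emph{Step 2: the map $\kappa$.} We follow Kuranishi's method. Level by level, choose representatives for cohomology and complements $C^q$ to the closed forms:
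\[
L^1=\bar\partial L^0\oplus\mathcal P\oplus C^1,\qquad L^2=\bar\partial C^1\oplus H^2(L,\bar\partial)\oplus C^2.
\]
Since $\bar\partial$ is injective on $L^0$, induction on the level shows that each gauge orbit meets $\mathcal P\oplus C^1$ exactly once. The same induction gives, for each $p\in\mathcal P$, a unique $h(p)\in p+C^1$ for which $R(h(p))$ has no component in $\bar\partial C^1$. It is polynomial in $p$.

Let $\kappa(p)$ be the component of $R(h(p))$ in $H^2(L,\bar\partial)$. It lies in $\mathcal Q$ because $o(E)=0$. If $\kappa(p)=0$, the lowest term of $R(h(p))$ is closed and lies in $C^2$, so $R(h(p))=0$. Thus the zeros of $\kappa$ are the gauge classes of solutions.

\emph{Step 3: level three.} For a solution $\phi$ of (16), put
\begin{equation}
h=d_v\phi-\rho\,\phi=d_1\phi-\bar\partial(\chi\phi). \tag{21}
\end{equation}
The first expression has weight $-2$, so it is a global element of $L^1$ of level two. The second gives $\bar\partial h=d_ud_1\phi=-c$. The forms $\rho s$, with $s$ parallel, represent all of $H^1(Z,(\Lambda^4E)(-2))$. So every solution of $\bar\partial h=-c$ at level two has the form (21), up to a gauge transformation.

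The level-three part of $\kappa$ is gauge invariant, and is therefore the class of $\Theta=D_Fh+\frac12[h,h]$. By (19),
\[
\partial_Bh=\nabla_{Bv}d_v\phi-2\rho\,\nabla_{Bv}\phi.
\]
The terms of $\Theta$ containing $\rho$ are consequently
\[
\rho\wedge\bigl(2\epsilon^{AB}F_A\nabla_{Bv}\phi-[\phi,d_v\phi]\bigr)
=\frac{d\bar\zeta}{(1+|\zeta|^2)^3}\wedge(J_1-\bar\zeta J_0).
\]
The other terms do not contribute, since $H^0(\mathbb P^1,\mathcal O(-2))=0$. The coefficients of $J_0$ and $J_1$ form a basis of $H^1(\mathbb P^1,\mathcal O(-3))$, as one sees by pairing them with $d\zeta$ and $\zeta d\zeta$. In that basis the class of $\Theta$ is $o'(E)$. This proves i).

\emph{Step 4: low rank.} For $N\leq5$ we have $\mathcal Q=0$. Let $N=6$. The bracket $[\phi,d_v\phi]$ is a sum of products $\partial_{\theta^r}\phi\;\partial_{\theta^r}d_v\phi$. Each has degree six in five odd variables, so it vanishes. By (3), the rest of $J_v$ is the divergence $2\nabla_{Bv}(\epsilon^{AB}F_A\phi)$, which is orthogonal to all parallel sections. As $M$ is Ricci-flat and $\Lambda^6E$ is flat, Bochner's formula shows that $\mathcal H^1(\Lambda^6E)$ consists of parallel sections. Hence $\kappa=o'(E)=0$, which proves ii).

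For $N=7$, only $k=3$ occurs in $\mathcal Q$. The same holds for $N=8$ and $M$ simply connected, because then $H^1(X,\Lambda^8E)=H^1(X,\mathcal O_X)=0$. This proves iii).
\end{proof}

\begin{remark}
Let $M$ be a K3 surface and let $E$ have holonomy $SO(N)$. The two theorems give the following sets of isomorphism classes.
\begin{center}
\begin{tabular}{l|c|c}
 & complex & biquaternionic\\ \hline
$N\leq3$ & a point & a point\\
$N=4$, Euler number $\neq0$ & empty & empty\\
$N=4$, Euler number $0$ & a point & $\mathbb C$\\
$N=5$ & $H^1(X,E)$ & a point\\
$N=6$ & $H^1(X,\Lambda^2E)$ & $\mathbb C^3$
\end{tabular}
\end{center}
\end{remark}

\section{Biquaternionic vs.\ complex: the threshold at rank seven}

We now show that $o'(E)$ can be nonzero. The idea is to compute from it the derivative of a function on a space of instantons, and then to show that this function is unbounded.

\begin{theorem}\label{thm:seven}
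For every $N\geq7$ there is a bundle $(E,b,\nabla)$ of rank $N$ on the flat torus $\mathbb R^4/\mathbb Z^4$ with $o(E)=0$ and $o'(E)\neq0$. It has a complex extension for every complex structure $u$, and no biquaternionic extension.
\end{theorem}

\begin{proof}
Adding a trivial flat summand changes none of $c$, $\phi$ and $J_v$, so it suffices to take $N=7$. The constant anti-self-dual forms
\[
\eta^1=dx^1\wedge dx^2-dx^3\wedge dx^4,\qquad\eta^2=dx^1\wedge dx^3+dx^2\wedge dx^4
\]
are integral and satisfy $\eta^i\wedge\eta^j=-2\delta^{ij}\mathrm{vol}$. Let $\ell_j$ be a Hermitian line bundle with Chern form $\eta^j$, and let $\ell=\ell_1\otimes\ell_2$. Regard these as real plane bundles, and let $E$ be the complexification of
\[
\ell_1\oplus\ell_2\oplus V,\qquad V=\mathbb R\oplus\ell.
\]
We keep the connections on $\ell_1$ and $\ell_2$ fixed, and vary the anti-self-dual connection on $V$. Let $F'$ be its curvature, and let $\mathfrak g=\Lambda^2V$, with invariant bilinear form $(\ ,\ )$. Then $F=\mu_1\eta^1+\mu_2\eta^2+F'$, where $\mu_j$ is a parallel generator of $\Lambda^2_{\mathbb R}\ell_j$.

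\emph{Step 1: the obstructions.} Suppose $\mathfrak g$ has no nonzero parallel section, so that $\Box$ is invertible on it. We have $\mu_j^2=0$, $\eta^1\cdot\eta^2=0$ and $\Lambda^4V=0$. Therefore (16) is solved by
\[
\phi=\mu_1\phi_1+\mu_2\phi_2,\qquad\phi_j=-\Box^{-1}(\eta^j\cdot F'),
\]
and $o(E)=0$. Formula (17) becomes $J_v=\mu_1\mu_2\,\tau^C(2T_{Cv}-U_{Cv})$, where
\begin{align*}
T_{Cv}&=\epsilon^{AB}\bigl(\eta^1_{AC}\nabla_{Bv}\phi_2+\eta^2_{AC}\nabla_{Bv}\phi_1\bigr),\\
U_{Cv}&=[\phi_1,\nabla_{Cv}\phi_2]+[\phi_2,\nabla_{Cv}\phi_1].
\end{align*}

\emph{Step 2: a potential.} Consider the gauge-invariant function
\begin{equation}
w=\int\bigl(\eta^1\cdot F',\Box^{-1}(\eta^2\cdot F')\bigr). \tag{22}
\end{equation}
Along a path of such connections with velocity $a=a_{A0}e^A+a_{A1}f^A$,
\[
\dot w=-\int(\phi_2,\eta^1\cdot\dot F')-\int(\phi_1,\eta^2\cdot\dot F')-\int(\phi_1,\dot\Box\phi_2).
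\]
Write $\omega(a,T)=\int\epsilon^{AB}\bigl((a_{A0},T_{B1})-(a_{A1},T_{B0})\bigr)$. Since $\dot F'_{AB}=\nabla_{A1}a_{B0}-\nabla_{B0}a_{A1}$, integration by parts turns the first two terms into $-\omega(a,T)$.

For the third term, differentiate $\int(\phi_1,\Box\phi_2)=-\int\epsilon^{AB}(\nabla_{A0}\phi_1,\nabla_{B1}\phi_2)$ with the $\phi_j$ held fixed:
\[
\int(\phi_1,\dot\Box\phi_2)=-\int\epsilon^{AB}\Bigl((a_{A0},[\phi_1,\nabla_{B1}\phi_2])-(a_{A1},[\phi_2,\nabla_{B0}\phi_1])\Bigr).
\]
The operator $\Box$ is symmetric along the path, so we may average over the exchange of $\phi_1$ and $\phi_2$. The average is $-\frac12\omega(a,U)$. Hence
\begin{equation}
\dot w=-\tfrac12\,\omega(a,2T-U). \tag{23}
\end{equation}

By gauge invariance we may assume $\nabla^*a=0$. Together with linearized anti-self-duality, this says that $\epsilon^{AB}\nabla_{Au}a_{Bv}=0$ for all $u,v$. For $n=1$ the space $\mathcal V$ in (6) lies in degree zero, because $\mathcal A^q=0$ for $q>2$. So if $o'(E)=0$, each $J_v$ lies in $d_0\mathcal A^0+d_1\mathcal A^0$. One more integration by parts in (23) then gives $\dot w=0$. It remains to find a path on which $w$ is not constant.

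\emph{Step 3: a path of instantons.} Let $\nabla^0$ be the reducible connection on $\mathbb R\oplus\ell$. Then $\mathfrak g\cong\mathbb R\oplus\ell$, and its parallel sections are spanned by one unit section $\psi$.

We use the Kuranishi model [18, Sec.~4.2]. There is a smooth family of connections $\nabla^0+x+O(|x|^2)$, indexed by the small $x$ in the first harmonic space of the deformation complex. Its anti-self-dual members are the zeros of a smooth map $\Psi(x)=q(x)+O(|x|^3)$, where $q(x)$ is the harmonic self-dual part of $\frac12[x,x]$. Here the target of $\Psi$ is $\mathbb R^3\otimes\psi$.

By Riemann--Roch, $H^1(X,\ell)$ and $H^1(X,\ell^{-1})$ each have dimension $-\frac12c_1(\ell)^2=2$. Take $x$ with $x^{0,1}=(\alpha,\beta)$ in their sum. Up to nonzero factors in the two components,
\[
q(x)=\Bigl(\|\alpha\|^2-\|\beta\|^2,\ \int\alpha\wedge\beta\wedge\Omega_0\Bigr)\in\mathbb R\oplus\mathbb C.
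\]
Choose $\alpha$ and $\beta$ of unit norm with vanishing integral, which is possible in dimension two. Call this point $x_0$. Then $q(x_0)=0$. The differential of $q$ at $x_0$ is onto: scaling $\alpha$ moves only the first component, and by Serre duality varying $\beta$ moves the second arbitrarily. The implicit function theorem, applied to $t^{-2}\Psi(tx)$, gives a smooth path of anti-self-dual connections
\[
\nabla^t=\nabla^0+tx_0+O(t^2).
\]

\emph{Step 4: $w$ is unbounded.} For small $t$, the operator $(\nabla^t)^*\nabla^t$ on $\mathfrak g$ has a simple lowest eigenvalue $\nu_t\to0$, with unit eigensection $\psi_t\to\psi$. The rest of its spectrum stays away from zero. The one-form $[x_0,\psi]$ is nonzero and coclosed for $\nabla^0$, so
\[
t^{-1}\bigl\langle\nabla^t\psi_t,[x_0,\psi]\bigr\rangle_{L^2}\longrightarrow\bigl\|[x_0,\psi]\bigr\|^2>0.
\]
Thus $\nu_t>0$ for small $t>0$, and Steps 1 and 2 apply. For a constant $C\neq0$, the spectral decomposition of (22) gives
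\[
w(t)=\frac{C}{\nu_t}\int(\eta^1\cdot F',\psi_t)\int(\eta^2\cdot F',\psi_t)+O(1).
\]
At $t=0$ the curvature $F'$ is a nonzero multiple of $(\eta^1+\eta^2)\psi$. Each integral therefore tends to a nonzero multiple of $\int\eta^j\wedge(\eta^1+\eta^2)=-2$, and $|w(t)|\to\infty$. So $\dot w(t)\neq0$ for some small $t>0$, and there $o'(E)\neq0$. The last assertion follows from Theorems \ref{thm:C} and \ref{thm:H}.
\end{proof}

\section{Concluding discussion and open directions}

Concerning Rothstein's theorem:

\begin{itemize}
\item i) For one complex structure, the incompleteness asserted in [1] is now measured exactly. Existence is governed by $o(E)$ and multiplicity by (13), and a split extension requires $F=0$.
\item ii) In four dimensions the existence condition is the vanishing of the characteristic numbers (15).
\end{itemize}

Concerning the biquaternionic structure:

\begin{itemize}
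\item iii) It imposes no further existence condition up to rank six, and it does impose one in every rank from seven on.
\item iv) On a K3 surface the classification is explicit throughout the supergravity range $N\leq8$.
\end{itemize}

\textbf{Outlook}: the following points lie outside what has been proved.

\begin{itemize}
\item v) The components of $\kappa$ beyond level three are given by a finite recursion, and we have no closed formula for them.
\item vi) No reality condition was imposed on the odd directions. The non-existence statements hold all the more if one is imposed, but the real forms of the extensions remain to be classified.
\item vii) The framework of [1] also allows torsion and indefinite signature. Our Hodge theory needs a torsion-free Euclidean structure. A torsion-free Lorentzian four-manifold satisfying (1) is flat, since conjugation exchanges the two spinor factors. The remaining curved cases in four dimensions are thus signature $(2,2)$ and nonzero torsion.
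\end{itemize}

\section{Appendix: the global twistor correspondence}

We prove Proposition \ref{prop:tw}, following the usual construction [5--7,15].

\emph{From $\mathcal M$ to an extension of $Z$.} On $\mathcal M\times\mathbb P^1$, the distribution $\mathcal D$ spanned by $\mathbf S\otimes u$ and $\partial_{\bar\zeta}$ is involutive. Lift local holomorphic coordinates $z^i$ of $Z$, including $\zeta$, and their conjugates to even superfunctions. Choose odd coordinates $\theta^r,\xi^r$, $1\leq r\leq N$, such that the $d\theta^r$ annihilate $\mathcal D$ along $Z$.

Then $\mathcal D$ has a basis $V_i,Q_r$ dual to $d\bar z^i,d\xi^r$, and involutivity forces these fields to supercommute. Since $Q_r\xi^s=\delta_r^s$, restriction to $\xi=0$ identifies the joint kernel of the $Q_r$ with the smooth functions of $z,\bar z,\theta$. On forms with coefficients in this algebra, $\sum d\bar z^i\,V_i$ is a differential. By (5), it is the Dolbeault operator of $\Lambda(E(-1))$ plus terms that raise the degree in $\theta$.

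Step 1 of Proposition \ref{prop:MC} now shows that the first integrals of $\mathcal D$ form a complex supermanifold $\mathcal Z$ over $\mathbb P^1$. Their differentials span the annihilator of $\mathcal D$. The form $\boldsymbol\Omega_u$ is closed on $\mathcal M$, holomorphic in $\zeta$, and has kernel $\mathbf S\otimes u$. So its coefficients in these differentials, taken modulo $d\zeta$, are first integrals. It therefore descends to $\mathcal Z$ and makes it a complex extension of $Z$.

\emph{From an extension $\mathcal Z$ to $\mathcal M$.} Let $\mathcal M$ be the smooth supermanifold whose functions are the sections of $\Lambda(E\otimes H)^*$. Call a map $\pi:\mathcal M\times\mathbb P^1\to\mathcal Z$ over $\mathbb P^1$ \emph{adapted} if it is holomorphic in $\zeta$, is the identity on the body, and is the projection $E\otimes H\to E(1)$ to first order in the odd variables.

Suppose $\pi$ is given modulo $\mathcal J^j$, with $j\geq2$. It lifts locally modulo $\mathcal J^{j+1}$. Two lifts differ by a section, holomorphic in $\zeta$, of
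\[
\Lambda^j(E\otimes H)^*\otimes W_j(1),
\]
where $W_j=S$ for even $j$ and $W_j=E$ for odd $j$. A global lift exists, because $H^1(\mathbb P^1,\mathcal O(1))=0$ and $M$ has partitions of unity. Since $H^0(\mathbb P^1,\mathcal O(1))\cong H$, two global lifts differ by a section of $\Lambda^j(E\otimes H)^*\otimes W_j\otimes H$. Such a section is exactly a change of coordinates of order $j$ on $\mathcal M$. So an adapted map exists, and it is unique up to automorphisms of $\mathcal M$ that are trivial modulo $\mathcal J^2$.

Modulo $\mathcal J$, the sheaf $\pi^*T_{\mathcal Z/\mathbb P^1}(-1)$ is trivial along each $\mathbb P^1$. As $H^1(\mathbb P^1,\mathcal O)=0$, frames lift order by order, so this sheaf is the pullback of a locally free sheaf $\mathbf S$ on $\mathcal M$. The symplectic form of $\mathcal Z$ becomes a form $\boldsymbol\epsilon$ on $\mathbf S$, which is holomorphic and hence constant in $\zeta$.

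The differential of $\pi$ gives a map $T\mathcal M\to\mathbf S\otimes H$. It is invertible along $M$, and hence invertible. Under it $\boldsymbol\Omega_u$ is the pullback of the fibrewise symplectic form, so (4) holds. The first integrals of $\mathcal D$ are the functions pulled back from $\mathcal Z$. In particular (5) induces the given operators $d_u$ on $E$, and therefore the given connection.

Finally, by Batchelor's theorem [19] every biquaternionic extension has the underlying supermanifold used above, and the inclusion of its first integrals is an adapted map. The uniqueness of adapted maps shows that the two constructions are inverse on isomorphism classes. \rule{0.5em}{0.5em}

\section{References}

[1] D. J. Cirilo-Lombardo, \textit{Algebraic structures, physics and geometry from a Unified Field Theoretical framework}, arXiv:1411.5493.

[2] M. Rothstein, \textit{The structure of supersymplectic supermanifolds}, Lecture Notes in Physics \textbf{375}, 331 (1991).

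[3] B. Kostant, \textit{Graded manifolds, graded Lie theory, and prequantization}, Lecture Notes in Mathematics \textbf{570}, 177 (1977).

[4] W. Siegel, \textit{Self-dual N=8 supergravity as closed N=2(4) strings}, hep-th/9207043.

[5] S. A. Merkulov, \textit{Quaternionic, quaternionic K\"ahler, and hyper-K\"ahler supermanifolds}, Lett. Math. Phys. \textbf{25}, 7 (1992).

[6] M. Wolf, \textit{Self-dual supergravity and twistor theory}, arXiv:0705.1422.

[7] L. J. Mason and M. Wolf, \textit{Twistor actions for self-dual supergravities}, arXiv:0706.1941.

[8] R. Donagi and E. Witten, \textit{Super Atiyah classes and obstructions to splitting of supermoduli space}, arXiv:1404.6257.

[9] M. Corr\^ea and S. Noja, \textit{Formal moduli and the splitting theory of supermanifolds}, arXiv:2605.03166.

[10] M. Verbitsky, \textit{Hyperholomorphic bundles over a hyperk\"ahler manifold}, J. Algebraic Geom. \textbf{5}, 633 (1996); alg-geom/9307008.

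[11] P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, Invent. Math. \textbf{29}, 245 (1975).

[12] W. M. Goldman and J. J. Millson, Publ. Math. IH\'ES \textbf{67}, 43 (1988).

[13] F. Meazzini and C. Onorati, \textit{Hyper-holomorphic connections on vector bundles on hyper-K\"ahler manifolds}, arXiv:2204.04075.

[14] D. Kaledin and M. Verbitsky, \textit{Period map for non-compact holomorphically symplectic manifolds}, math/0005007.

[15] N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, Commun. Math. Phys. \textbf{108}, 535 (1987).

[16] V. A. Dolgushev and C. L. Rogers, \textit{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra \textbf{430}, 260 (2015).

[17] M. Verbitsky, \textit{Coherent sheaves on general K3 surfaces and tori}, Pure Appl. Math. Q. \textbf{4}, 651 (2008).

[18] S. K. Donaldson and P. B. Kronheimer, \textit{The Geometry of Four-Manifolds}, Oxford University Press (1990).

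[19] M. Batchelor, \textit{The structure of supermanifolds}, Trans. Amer. Math. Soc. \textbf{253}, 329 (1979).

\end{document}
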